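# FDR Controlled Testing of Union Null Hypotheses under Unidentified Sample Overlap: An Asymptotically Optimal Knockoff-based Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Features that are associated with the outcome in each of several studies can be found by testing union null hypotheses. Knockoff methods for this task assume independent studies, yet many studies share participants who cannot be identified. We present a procedure (the *Stein filter*) that uses one knockoff z-score per feature and study, and controls the false discovery rate (FDR) in finite samples under every pattern of overlap. It is asymptotically optimal in two regimes. For signals of diverging strength, it attains the power of the local FDR oracle that knows the distribution of the effects and the correlations between studies. For dense signals, it attains the largest number of discoveries compatible with its guarantee, and we characterize that number exactly. In Gaussian mixtures with bounded effects, knowing the correlations would not increase it. By contrast, any method that allows arbitrary dependence between $K$ studies can need $K$ times the sample size.

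## 1 Introduction

Studies of the same features often draw on the same biobanks and control groups. When only summary statistics are released, the analyst cannot tell who took part in more than one study. A chance association among the shared participants then looks like a replicated finding.

We state the problem as follows. Study $k\in[K]$ observes i.i.d. records $(X^k_i,Y^k_i)$, $i\in I_k$, where $X_i^k\in\mathbb R^p$ and $|I_k|=n_k$. Different individuals are independent. The sets $I_1,\dots,I_K$ overlap in an unknown way, and the records of one individual in different studies may be arbitrarily dependent. Put

$$\mathcal H^k=\{j: X^k_j\perp\!\!\!\perp Y^k\mid X^k_{-j}\},\qquad \mathcal H=\bigcup_{k}\mathcal H^k,\qquad \mathcal S=[p]\setminus\mathcal H .$$

We seek a set $\widehat{\mathcal S}$ that contains many of the mutual signals $\mathcal S$ and satisfies, for a given $q\in(0,1)$,

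$$\mathrm{FDR}=\mathbb E\,\frac{|\widehat{\mathcal S}\cap\mathcal H|}{|\widehat{\mathcal S}|\vee1}\le q .$$

Dai and Zheng (2021) obtained this guarantee for independent studies with *Simultaneous knockoffs*. They named unidentified overlapping samples and a theory of power as open problems. This paper addresses both.

### 1.1 Examples

**Replication with shared participants.** Two cohorts study the same disease, and an unknown part of each comes from one biobank. Ignoring this can be disastrous. If the samples and knockoffs coincide, the product statistic of Simultaneous knockoffs is a square. The filter then sees no negative statistics, even when every feature is null.

**Features associated with several outcomes.** In pleiotropy studies, several traits are measured on partly or wholly the same people. The correlation between the resulting z-scores is unknown and may vary across features.

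### 1.2 Prior work

**Independent studies.** Li et al. (2022) developed a multi-environment knockoff filter. Bogomolov and Heller (2018) and Wang et al. (2022) gain power by using some studies to screen hypotheses for the others. Heller and Yekutieli (2014) use the local FDR, which gives the optimal rule in a known mixture model (Sun and Cai, 2007).

**Dependent studies.** One approach estimates the correlation caused by overlap and inserts it into a Gaussian model (Ray and Chatterjee, 2020; Biswas et al., 2026). A second uses combinations that are valid under any dependence between studies (Benjamini and Heller, 2008; Bogomolov, 2021).

The closest work is Dey et al. (2025). Their e-PCH procedure is of the second kind. Their e-Filter gains power by screening, under assumptions that include independent features and power-law bounds on the null distributions of its statistics. To our knowledge, no earlier method combines finite-sample validity under unknown overlap with optimal power.

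**Tools.** We use Stein's (1972) characterization of the normal law. Gorham and Mackey (2015) computed Stein discrepancies by linear programming. Maximizing the error over a confidence set of null configurations follows Genovese and Wasserman (2004) and Goeman and Solari (2011). Our key lemma is a discrete, self-normalized relative of the variance formula for Skorokhod integrals; see Nourdin et al. (2010) and Bellec and Zhang (2021). We also use the semi-convexity of Gaussian mixture log-densities, as in Eldan and Lee (2018).

### 1.3 Our contributions

1. We construct a filter that controls the FDR in finite samples under any overlap, with no model for the outcomes (Theorem 1).
2. We prove that it attains oracle power when the signal strength diverges, without assuming independent features (Theorem 2).
3. We determine the optimal number of discoveries for dense signals and show that the filter attains it (Theorem 3).
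4. We show that methods valid under arbitrary dependence between studies cannot have this power (Theorem 4).

Section 2 defines the filter, Section 3 states the results, and Section 4 discusses their limits. Proofs are in the appendices. The results are theoretical, and our constants are too conservative for direct use on data.

## 2 Methods

### 2.1 Knockoff z-scores

Each study draws a Model-X knockoff $\widetilde X_i^k$ for each participant (Barber and Candès, 2015; Candès et al., 2018). It fixes in advance a score function $\xi^k(x,\widetilde x,y)\in[-b,b]^p$ with $\mathbb E(\xi_j^k)^2=1$. Swapping $x_j$ with $\widetilde x_j$ must flip the sign of $\xi^k_j$ and leave the other coordinates unchanged.

Any function with this swap property gives such a score, with $b=1$, after taking signs and breaking ties by fair coins. The function may be trained on external data. The study releases

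$$Z_j^k=n_k^{-1/2}\sum_{i\in I_k}\xi_j^k(X_i^k,\widetilde X_i^k,Y_i^k).$$

Write $Z_j=(Z_j^1,\dots,Z_j^K)$, and let $Z$ be the $p\times K$ matrix with these rows. We use only the following properties.

**Definition 1** (Regular z-scores). For $a\ge1$, the matrix $Z$ is *$a$-regular* if:

- (C1) $Z=\mathbb EZ+\sum_{i=1}^N x_i$, where the $x_i=(x_{ij}^k)$ are independent mean-zero matrices with $|x_{ij}^k|\le a/\sqrt N$.
- (C2) $\operatorname{Var}Z_j^k\le1$ for all $j,k$.
- (C3) For $j\in\mathcal H^k$, $\mathbb EZ_j^k=0$ and $\operatorname{Var}Z_j^k=1$. For distinct $j,j'\in\mathcal H^k$ and every $i$, $\mathbb E\,x_{ij}^kx_{ij'}^k=0$.

Knockoff z-scores are regular under every overlap, with $N=\sum_kn_k$ and $a=2b(N/\min_kn_k)^{1/2}$. To see this, let $x_i$ collect the centered contributions of individual $i$ to all studies, and add zero matrices to reach $N$ terms. Condition (C3) holds because swapping a null feature with its knockoff preserves the law of $(X^k,\widetilde X^k,Y^k)$ (Candès et al., 2018, Lemma 3.2).

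### 2.2 The Stein filter framework

#### 2.2.1 Preliminaries

Throughout, $\|\cdot\|$ is the sup norm, $d$ is the associated distance, and $|\cdot|$ is the Euclidean norm.

A simple calculation shows why overlap differs from arbitrary dependence. Take sign scores and $n_k\equiv n$. Let $\Gamma\subset\{z:\min_k|z_k|\ge t\}$, let $0<h<t$, and put $g(z)=\operatorname{sign}(z_k)\{1-d(z,\Gamma)/h\}_+$. Write $y_{ij}\in\mathbb R^K$ for the contribution of individual $i$ to $Z_j$. For $j\in\mathcal H^k$,

$$\mathbb E\,Z_j^kg(Z_j)=\sum_{i\in I_k}\mathbb E\,y_{ij}^k\{g(Z_j)-g(Z_j-y_{ij})\}.$$

Since $\|y_{ij}\|\le n^{-1/2}$ and $g$ is $1/h$-Lipschitz, it follows that

$$\mathbb E\#\{j\in\mathcal H:Z_j\in\Gamma\}\le\frac{\mathbb E\#\{j:d(Z_j,\Gamma)\le h+n^{-1/2}\}}{ht}.\tag{1}$$

So, whatever the overlap, a cluster of null z-scores far from the coordinate hyperplanes must be surrounded by many more z-scores.

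The filter uses the equations behind (1). If $Z_j$ were Gaussian and $j\in\mathcal H^k$, then with $c=\operatorname{Cov}(Z_j,Z_j^k)$ the function

$$\mathcal T_kg(z,c)=z_k\,g(z,c)-c\cdot\nabla_zg(z,c)$$

would have mean zero at $z=Z_j$. We treat $k$ and $c$ as unknown labels of each null feature.

Let $L=4+\lceil\log(KpN/q)\rceil$. Let $\mathcal C_k$ be the set of $c\in[-1,1]^K$ with $c_k=1$ whose coordinates are multiples of $1/\lceil\sqrt N\rceil$.

**Definition 2** (Dictionary). Let $B$ be the centered cubic B-spline. Put $\chi_\nu(x)=B(Lx-\nu)$ for integers $|\nu|<L^3$, and $\chi_{\pm L^3}(x)=\sum_{\pm\nu\ge L^3}B(Lx-\nu)$. The dictionary $\mathcal G$ consists of the $M=(2L^3+1)^{2K}$ functions

$$g_\nu(z,c)=\prod_{l=1}^K\chi_{\nu_l}(z_l)\,\chi_{\nu_{K+l}}(c_l).$$

These functions take values in $[0,1]$. Their first and second partial derivatives are bounded by $L$ and $2L^2$. For $g\in\mathcal G$, let $D_g\subset\mathbb R^K$ be the support of the product of its $z$-factors. Define a smoothed local count and a tolerance by

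$$W_g=1+\sum_{j=1}^pe^{-L^2d(Z_j,D_g)},\qquad \tau_g=\Theta\Big(\sqrt{W_g}+\frac{W_g}{\sqrt N}\Big),\qquad\Theta=\frac{8K^2L^3a^3M}{q}.$$

**Definition 3** (Plausible allocation). An *allocation* is an array $u_{jkc}\ge0$, indexed by $j\in[p]$, $k\in[K]$ and $c\in\mathcal C_k$, with $u_j:=\sum_{k,c}u_{jkc}\le1$. It is *plausible* if

$$\Big|\sum_{j,c}u_{jkc}\,\mathcal T_kg(Z_j,c)\Big|\le\tau_g\qquad\text{for all }k\in[K],\ g\in\mathcal G.\tag{2}$$

The zero allocation is always plausible.

#### 2.2.2 Algorithm

- *Step 1: Summary statistics.* Collect $Z$. If $N<16a^2L^4$, select nothing.
- *Step 2: Bound on false discoveries.* For $\psi\in[0,1]^p$, put $R(\psi)=\sum_j\psi_j$ and
$$\widehat V(\psi)=\max\Big\{\sum_j\psi_ju_j: u\text{ plausible}\Big\}.$$
- *Step 3: Optimization.* Let $q_*=q(1-1/L)$. Call $\psi$ *feasible* if $\widehat V(\psi)\le q_*R(\psi)$. Choose a feasible $\widehat\psi$ that maximizes $R$, and write $\widehat R=R(\widehat\psi)$.
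- *Step 4: Feature selection.* By systematic sampling, draw a set $\widehat{\mathcal S}$ of exactly $\lfloor\widehat R\rfloor$ features with inclusion probabilities $\widehat\psi_j\lfloor\widehat R\rfloor/\widehat R$. The set is empty if $\widehat R<1$.

By duality, Steps 2 and 3 form one linear program. Its size is polynomial in $p$ and $N$ for fixed $K$ and $q$.

## 3 Theoretical Results

**Theorem 1.** *If $Z$ is $a$-regular, the Stein filter satisfies*

$$\mathrm{FDR}\le q\qquad\text{and}\qquad\mathbb E|\widehat{\mathcal S}\cap\mathcal H|\le q\,\mathbb E|\widehat{\mathcal S}|+qp/L .$$

The main step is to show that the true null configuration is plausible. The terms in (2) are dependent, because features that are null in study $k$ may be strongly correlated signals in the other studies. The next lemma shows that their sum still has square-root size. Here $x_{ij}\in\mathbb R^K$ denotes row $j$ of $x_i$.

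**Lemma 1.** *Let $Z$ be $a$-regular with $N\ge16a^2L^4$. Fix $J\subset\mathcal H^k$ and a nonempty closed set $D\subset\mathbb R^K$. For $j\in J$, let $g_j:\mathbb R^K\to[0,1]$ be a nonrandom $C^2$ function that vanishes off $D$, with first and second partial derivatives bounded by $L$ and $2L^2$. Put $W=1+\sum_{j=1}^pe^{-L^2d(Z_j,D)}$ and $\widehat c_j=\sum_ix_{ij}^kx_{ij}$. Then*

$$\sum_{j\in J}\{Z_j^kg_j(Z_j)-\widehat c_j\cdot\nabla g_j(Z_j)\}=T+T',$$

*where $\mathbb E(|T|/\sqrt W)\le4KL^2a^2$ and $|T'|\le2K^2L^2a^3W/\sqrt N$.*

We study power in the following regime. It allows $p$ to grow faster than any power of $N$.

> (R) $K$ and $q$ are fixed and $p\to\infty$. The constant $a$ is at most a fixed power of $L$, while $N$ and $p$ grow faster than every power of $L$.

**Signals of diverging strength.** Let $s=|\mathcal S|$, $\mu_j=\mathbb EZ_j$ and $\Omega_j=\operatorname{Cov}Z_j$. Let $\phi_j$ be the $\mathcal N(\mu_j,\Omega_j)$ density, and put $f=\sum_{j=1}^p\phi_j$ and $f_1=\sum_{j\in\mathcal S}\phi_j$. Define

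$$\Pi=\sup\Big\{\frac1s\int\psi f_1:\ \psi:\mathbb R^K\to[0,1],\ \int\psi(f-f_1)\le q\int\psi f\Big\}.$$

This is the power of the local FDR oracle at marginal FDR $q$. The oracle knows the null and signal mixtures exactly, including all correlations caused by overlap.

**Theorem 2.** *Assume (R), and let $Z$ be $a$-regular. Suppose that $s$ grows faster than every power of $L$, that $\Omega_j\succeq\kappa I$ for all $j$ and a fixed $\kappa>0$, and that*

$$\mu_{\min}:=\min_{j\in\mathcal S,\ k\in[K]}|\mu_j^k|\to\infty,\qquad\max_{j\in\mathcal S}\|\mu_j\|\le L^2/2 .$$

*Then $\mathbb E|\widehat{\mathcal S}\cap\mathcal S|/s\ge\Pi-o(1)$.*

The signal strength may diverge arbitrarily slowly. Features that are signals in only some studies may be arbitrarily numerous and strong. In the simplest sparse model the power is explicit.

**Corollary 1.** *In Theorem 2, suppose that $s=o(p)$ and $\Omega_j\equiv\Omega$, and that $\mu_j$ equals $0$ on $\mathcal H$ and $\mu$ on $\mathcal S$. Then*

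$$\Pi=\Phi\Big(\sqrt{\mu^\top\Omega^{-1}\mu}-\sqrt{2\log(p/s)}\Big)+o(1).$$

If every coordinate of $\mu$ is $\theta\sqrt n$ and the studies have common correlation $\rho$, then $\mu^\top\Omega^{-1}\mu=nK\theta^2/\{1+(K-1)\rho\}$.

**Dense signals.** Now suppose that the empirical law of $Z_1,\dots,Z_p$ converges to a law $F$. The null part of $F$ need not be identifiable, so we describe all its possible values.

A *needle* for study $k$ is the law of $m+c\zeta$, where $\zeta\sim\mathcal N(0,1)$, $m_k=0$, $c\in[-1,1]^K$ and $c_k=1$. Let $\mathcal M(F)$ be the set of measures $\lambda\le F$ that are mixtures of needles, of any total mass. Writing $F(\psi)=\int\psi\,dF$, define

$$r(F,q)=\sup\{F(\psi):\ 0\le\psi\le1,\ \lambda(\psi)\le qF(\psi)\text{ for all }\lambda\in\mathcal M(F)\}.$$

In a *needle model*, the $Z_j$ are independent. Each either follows a needle and is null in the corresponding study, or is constant and is a mutual signal.

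A selection rule $S$ based on $Z$ is *asymptotically valid* on a class of models if $\mathbb E|S\cap\mathcal H|\le q\,\mathbb E|S|+o(p)$ uniformly over the class. By Theorem 1, the Stein filter is asymptotically valid on $a$-regular models. When $a\ge L+1$, every rule with this property is also asymptotically valid on needle models (Appendix A.2).

**Theorem 3.** *Assume (R), and let $F$ be any probability law on $\mathbb R^K$.*

*(a) If the empirical law of the $Z_j$ converges weakly to $F$ in probability, then $\liminf\mathbb E|\widehat{\mathcal S}|/p\ge r(F,q')$ for every $q'<q$.*

*(b) If $S$ is asymptotically valid on needle models, then $\limsup\mathbb E|S|/p\le r(F,q)$ when the $Z_j$ are i.i.d. from $F$.*

*(c) Let $F=G*\mathcal N(0,\Omega)$, where $G$ has compact support and $\Omega$ is a correlation matrix. Then (b) holds even if $S$ is asymptotically valid only on needle models in which $c=\Omega e_k$ for every needle of study $k$.*

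Since $r(F,\cdot)$ is monotone, (a) and (b) match at all but countably many levels $q$. Part (c) says that being told the correlations does not help. For $\Omega=I$, its competitors may assume independent studies. In this setting, protection against every overlap asymptotically costs nothing even when there is no overlap.

**Arbitrary dependence.** One might instead seek a rule that assumes nothing about how the studies are coupled. Call a rule *fully robust* if it has $\mathrm{FDR}\le q$ whenever, within each study, the null z-scores are i.i.d. $\mathcal N(0,1)$ and independent of that study's other z-scores.

**Theorem 4.** *Assume (R) with $K\ge2$, and let $s=o(p)$ grow faster than every power of $L$. Let each feature independently be a mutual signal with probability $s/p$, in which case $Z_j\sim\mathcal N(\mu\mathbf 1,I)$. Otherwise let $Z_j\sim\mathcal N(0,I)$. Suppose that*

$$\mu=\sqrt{2\gamma\log(p/s)},\qquad 1/K<\gamma<1,$$

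*with $\gamma$ fixed. Then every fully robust rule has $\mathbb E|S\cap\mathcal S|/s\le q+o(1)$. The Stein filter with $a=L+1$ has $\mathbb E|\widehat{\mathcal S}\cap\mathcal S|/s\to1$.*

Power $q$ is trivial, since it is attained by selecting everything with probability $q$. Because $\mu^2$ is proportional to the sample size, full robustness costs a factor of $K$ in sample size.

## 4 Discussion

Unidentified overlap leaves enough structure for finite-sample FDR control and optimal power. That structure is the independence of individuals, together with the small influence that each one has on every z-score.

The main limitation is the size of $\Theta$. It is only polylogarithmic, but it is so large that the filter as calibrated will select nothing at realistic problem sizes. Inequality (1), which has no such constant, may be a starting point for a practical version.

There are also limits of scope:

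- The scores are fixed in advance, so Lasso statistics fitted to the same data are not covered.
- The power results keep $K$ fixed. They do not cover sparse signals whose strength stays bounded in some study.
- The competitors in Theorem 3 assume no model for non-null z-scores. A rule that trusts a correct parametric model may select more.
- Our benchmarks use a ratio of expectations. This excludes rules that gain power by offsetting runs with a high false discovery proportion against runs with no discoveries (see Heller and Rosset, 2021).

## Appendix A: Details of the constructions

### A.1 Spline approximation

For a function $\varphi(z,c)$ with $|\varphi|\le1$, put $Q\varphi=\sum_\nu\varphi(\nu/L)g_\nu$. We use this in two cases: when $\varphi\in C_c^1$ and $L$ is large, and when $\varphi$ depends only on $z$ and vanishes outside $(-L^2,L^2)^K$. In both cases $Q$ is Schoenberg's spline operator, which has the following standard properties (de Boor, 2001).

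- $Q\varphi(x)$ is a convex combination of values of $\varphi$ within distance $2/L$ of $x$.
- Each partial derivative of $Q\varphi$ at $x$ is a convex combination of difference quotients of $\varphi$ in that coordinate, taken within distance $2/L$ of $x$.

In particular, $Q\varphi\to\varphi$ in $C^1$ for $\varphi\in C_c^1$. Summing (2) shows that every plausible $u$ satisfies

$$\Big|\sum_{j,c}u_{jkc}\,\mathcal T_kQ\varphi(Z_j,c)\Big|\le M\max\{\tau_{g_\nu}:\varphi(\nu/L)\ne0\}.\tag{3}$$

Under (R), $M\Theta$ is at most a fixed power of $L$.

### A.2 Gaussian models are nearly regular

Consider a needle model, or independent $Z_j\sim\mathcal N(\mu_j,I)$. Write each underlying standard normal as $N^{-1/2}$ times a sum of $N$ independent standard normals.

Whenever one of these has modulus above $L$, keep its sign and replace its modulus by $\{\mathbb E(\zeta^2\mid|\zeta|>L)\}^{1/2}\le(L^2+2)^{1/2}$. This preserves all means and covariances and gives an $(L+1)$-regular model. The total variation distance between the two models is at most $2KpNe^{-L^2/2}$, which tends to zero.

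## Appendix B: Proofs

### B.1 Proof of Theorem 1

We may assume $N\ge16a^2L^4$. For $j\in\mathcal H$, let $k(j)$ be the first $k$ with $j\in\mathcal H^k$, and put $c_j=\operatorname{Cov}(Z_j,Z_j^{k(j)})$. By (C2) and (C3), $c_j\in[-1,1]^K$ and its $k(j)$-th coordinate is 1. Let $\bar c_j$ be a nearest point of $\mathcal C_{k(j)}$.

Define $u^*$ by $u^*_{j,k(j),\bar c_j}=1$ for $j\in\mathcal H$, with all other entries zero. For each $k$ and $g\in\mathcal G$, apply Lemma 1 with $J=\{j\in\mathcal H:k(j)=k\}$, $g_j=g(\cdot,\bar c_j)$ and $D=D_g$. By Markov's inequality and a union bound, with probability at least $1-q/(2L)$ we have $|T|\le\Theta\sqrt{W_g}$ for all $KM$ pairs $(k,g)$.

Next, $\mathbb E\widehat c_j=c_j$, and each coordinate of $\widehat c_j$ is a sum of $N$ independent terms bounded by $a^2/N$. By Hoeffding's inequality, $\|\widehat c_j-c_j\|\le a^2L/\sqrt N$ for all $j\in\mathcal H$, except with probability at most $2Kpe^{-L^2/2}\le q/(2L)$.

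On this event $\|\widehat c_j-\bar c_j\|\le2a^2L/\sqrt N$. Replacing $\widehat c_j$ by $\bar c_j$ therefore changes the sum in Lemma 1 by at most $2KL^2a^2W_g/\sqrt N$. Together with $|T'|$, this is at most $\Theta W_g/\sqrt N$. Hence

$$\mathbb P(u^*\text{ is plausible})\ge1-q/L.\tag{4}$$

When $u^*$ is plausible, $\sum_{j\in\mathcal H}\widehat\psi_j\le\widehat V(\widehat\psi)\le q_*\widehat R$. Step 4 then gives $\mathbb E(|\widehat{\mathcal S}\cap\mathcal H|\mid Z)\le q_*|\widehat{\mathcal S}|$, and $|\widehat{\mathcal S}|$ is determined by $Z$. Since $q_*+q/L=q$, both claims follow. ∎

### B.2 Proof of Lemma 1

Put $\beta=a/\sqrt N$, so that $L^2\beta\le1/4$. Regard $W$ as a function of the matrix $Z$. Two facts hold for every matrix:

- At most $2W$ rows lie within distance $\beta$ of $D$, because each such row contributes at least $e^{-1/4}$ to $W$.
- Changing every entry by at most $\beta$ multiplies $\sqrt W$ by a factor in $[e^{-L^2\beta/2},e^{L^2\beta/2}]$. This factor is within $L^2\beta$ of 1.

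*Decomposition.* For $j\in J$ we have $Z_j^k=\sum_ix_{ij}^k$. By Taylor's theorem,

$$g_j(Z_j)=g_j(Z_j-x_{ij})+x_{ij}\cdot\nabla g_j(Z_j)+r_{ij},\qquad|r_{ij}|\le K^2L^2\beta^2\,\mathbb 1\{d(Z_j,D)\le\beta\}.$$

The stated identity therefore holds with

$$T=\sum_i\sum_{j\in J}x_{ij}^k\,g_j(Z_j-x_{ij}),\qquad T'=\sum_i\sum_{j\in J}x_{ij}^kr_{ij}.$$

The first fact gives $|T'|\le2NK^2L^2\beta^3W$, which is the claimed bound.

*Normalization.* Define the vector $G(Z)=\big(g_j(Z_j)/\sqrt{W(Z)}\big)_{j\in J}$. Then $|G|\le1$. If $x$ has entries bounded by $\beta$, then

$$G_j(Z+x)-G_j(Z)=\frac{g_j(Z_j+x_j)-g_j(Z_j)}{\sqrt{W(Z)}}+G_j(Z+x)\Big(1-\sqrt{\frac{W(Z+x)}{W(Z)}}\Big).$$

The two facts yield

$$|G(Z+x)-G(Z)|\le\sqrt2KL\beta+L^2\beta\le2KL^2\beta.\tag{5}$$

Let $v_i=\sum_{j\in J}x_{ij}^kG_j(Z-x_i)$. The variables $x_{ij}^k$, $j\in J$, are orthogonal, bounded by $\beta$ and independent of $Z-x_i$. Thus $\mathbb Ev_i^2\le\beta^2$. Since $T/\sqrt{W(Z)}=\sum_iv_i\{W(Z-x_i)/W(Z)\}^{1/2}$, we obtain

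$$\mathbb E\Big|\frac T{\sqrt W}-\sum_iv_i\Big|\le N\beta\cdot L^2\beta=L^2a^2.\tag{6}$$

*Cross terms.* Fix $i\ne m$ and condition on $Z'=Z-x_i-x_m$. For $j,j'\in J$, define

$$A_i(j,j')=\mathbb E\big[x_{ij}^k\{G_{j'}(Z'+x_i)-G_{j'}(Z')\}\mid Z'\big],$$

and define $A_m$ in the same way. The matrices $x_i$, $x_m$ and $Z'$ are independent, and the first two have mean zero. Hence

$$\mathbb E(v_iv_m\mid Z')=\sum_{j,j'}A_i(j,j')A_m(j',j).$$

For each $j'$, apply Bessel's inequality to the orthogonal family $(x_{ij}^k)_{j\in J}$. Summing over $j'$ and using (5) gives

$$\sum_{j,j'}A_i(j,j')^2\le\beta^2\,\mathbb E\big(|G(Z'+x_i)-G(Z')|^2\mid Z'\big)\le4K^2L^4\beta^4 .$$

By Cauchy–Schwarz, $|\mathbb Ev_iv_m|\le4K^2L^4\beta^4$. Therefore

$$\mathbb E\Big(\sum_iv_i\Big)^2\le a^2+4K^2L^4a^4\le5K^2L^4a^4.$$

With (6), this gives $\mathbb E(|T|/\sqrt W)\le(\sqrt5+1)KL^2a^2\le4KL^2a^2$. ∎

### B.3 Proof of Theorem 2 and Corollary 1

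We need two lemmas, proved in B.4.

**Lemma B1.** *For every $\psi\in[0,1]^p$, $\ \widehat R-\widehat V(\widehat\psi)\ge R(\psi)-\widehat V(\psi)/q_*$.*

**Lemma B2.** *Let $f>0$ be such that $\log f(z)+|z|^2/(2\kappa)$ is convex. Let $\Delta$ be a unit cube, $t>0$ and $0<\eta\le\min(1,2\kappa/K)$. Then the set*

$$\Big\{z\in\Delta:\ f(z)\le t,\ \max_{\|y-z\|\le\eta}f(y)>e^2t\Big\}$$

*has volume at most $4^K\eta$.*

We also use the following theorem of Zaitsev (1987). Let $U$ be a sum of independent mean-zero vectors in $\mathbb R^K$, each of Euclidean norm at most $\tau$. Let $U'$ be Gaussian with the same mean and covariance. For every Borel set $E$ and $h>0$,

$$\mathbb P(U\in E)\le\mathbb P(U'\in E^h)+C_Ke^{-h/(C_K\tau)},$$

and the same holds with $U$ and $U'$ exchanged. Here $E^h$ is the open Euclidean $h$-neighborhood of $E$, and $C_K$ depends only on $K$. For $U=Z_j-\mu_j$ and fixed $h$, the error term is $o(1/p)$ under (R).

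Below, $C$ denotes constants that depend only on $K$ and $\kappa$. Fix $A>0$ and $h>0$ with $5h\le\min(1,2\kappa/K)$.

*Step 1: a region that captures the oracle's power.* Partition $\mathbb R^K$ into unit cubes $\Delta$, and put $t_\Delta=A\sup_\Delta f_1$. Since $\kappa I\preceq\Omega_j\preceq KI$, we have $\sum_\Delta\sup_\Delta\phi_j\le C$. Thus $\sum_\Delta\sup_\Delta f_1\le Cs$.

Let $\Gamma=\bigcup_\Delta\{z\in\Delta:f(z)\le t_\Delta\}$. Off $\Gamma$ we have $f_1\le f/A$. Every $\psi$ in the definition of $\Pi$ has $\int\psi f\le s/(1-q)$. Therefore

$$s\Pi\le\int_\Gamma f_1+\frac{s}{A(1-q)}.\tag{7}$$

*Step 2: trimming the region.* Each $\phi_j(z)e^{|z|^2/(2\kappa)}$ is log-convex, and sums of log-convex functions are log-convex. So Lemma B2 applies to $f$.

Let $\Gamma_0$ consist of the $z\in\Gamma$ such that $\min_k|z_k|\ge\mu_{\min}/2$, $\|z\|\le L^2-2$, and $f\le e^2t_\Delta$ within distance $5h$ of $z$. Here $\Delta$ is the cube containing $z$. Lemma B2 and the assumptions on the signal means give

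$$\int_{\Gamma_0}f_1\ge\int_\Gamma f_1-Chs-o(s),\qquad\int_{d(z,\Gamma_0)<5h}f\le3^Ke^2\sum_\Delta t_\Delta\le CAs .$$

Put $S_0=\{j:d(Z_j,\Gamma_0)\le h\}$ and $N_0=\#\{j:d(Z_j,\Gamma_0)\le4h\}$. Applying Zaitsev's theorem to each feature gives

$$\mathbb E|S_0\cap\mathcal S|\ge\int_\Gamma f_1-Chs-o(s),\qquad\mathbb EN_0\le CAs+o(1).\tag{8}$$

*Step 3: every plausible allocation is small on $S_0$.* Define

$$\varphi_k(z)=\operatorname{sign}(z_k)\min\{1,(3-d(z,\Gamma_0)/h)_+\}.$$

For large $p$, this function is $1/h$-Lipschitz. By Appendix A.1, for large $p$:

- $z_kQ\varphi_k\ge0$ everywhere, and $z_kQ\varphi_k\ge\mu_{\min}/2-h$ within distance $h$ of $\Gamma_0$.
- The partial derivatives of $Q\varphi_k$ are bounded by $1/h$.
- Every dictionary element $g$ that occurs in $Q\varphi_k$ has $D_g$ within distance $7h/2$ of $\Gamma_0$.

For these elements, $W_g\le1+N_0+pe^{-L^2h/2}\le2+N_0$. By (3), every plausible $u$ satisfies

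$$\Big(\frac{\mu_{\min}}2-h\Big)\sum_{j\in S_0}\sum_cu_{jkc}\le\frac{KN_0}h+M\Theta\Big(\sqrt{2+N_0}+\frac{2+N_0}{\sqrt N}\Big).$$

By (8), Jensen's inequality and the growth of $s$ and $N$, the right side has expectation $O(s)$. Summing over $k$ and using $\mu_{\min}\to\infty$ gives $\mathbb E\widehat V(\mathbb 1_{S_0})=o(s)$.

*Step 4: conclusion.* On the event in (4), Lemma B1 gives

$$\sum_{j\in\mathcal S}\widehat\psi_j\ge\widehat R-\widehat V(\widehat\psi)\ge|S_0\cap\mathcal S|-\widehat V(\mathbb 1_{S_0})/q_* .$$

The complementary event costs at most $sq/L$ in expectation, and rounding costs at most 1. By (7) and (8),

$$\mathbb E|\widehat{\mathcal S}\cap\mathcal S|/s\ge\Pi-\frac1{A(1-q)}-Ch-o(1).$$

Letting $A\to\infty$ and $h\to0$ proves Theorem 2.

For Corollary 1, the Neyman–Pearson lemma reduces the oracle to half-spaces. These have power $\Phi(\sqrt{\mu^\top\Omega^{-1}\mu}-t)$ and null mass $(p-s)\Phi(-t)$. Put $t_0=\sqrt{2\log(p/s)}$.

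The oracle's constraint bounds the null mass by $qs/(1-q)$, which forces $t\ge t_0-o(1)$. At $t=t_0$ the null mass is $o(s)$, so the constraint holds unless the power at $t_0$ is $o(1)$. ∎

### B.4 Proofs of the lemmas related to Theorem 2

*Proof of Lemma B1.* The left side is at least $(1-q_*)\widehat R\ge0$. If $\psi$ is infeasible, the right side is negative. So suppose that $\psi$ is feasible.

The function $R-\widehat V=\min_u\sum_j\psi_j(1-u_j)$ is continuous and nondecreasing in $\psi$. If the all-ones vector is feasible, it equals $\widehat\psi$ and the claim follows. Otherwise, some $\psi'$ on the segment from $\psi$ to the all-ones vector has $\widehat V(\psi')=q_*R(\psi')$. Then

$$R(\psi)-\widehat V(\psi)\le(1-q_*)R(\psi')\le(1-q_*)\widehat R\le\widehat R-\widehat V(\widehat\psi).\qquad∎$$

*Proof of Lemma B2.* Let $z$ belong to the set. The function $y\mapsto\log f(y)+|y-z|^2/(2\kappa)$ is convex, so its maximum over $\|y-z\|\le\eta$ is attained at a vertex. Since $K\eta^2/(2\kappa)\le1$, there is a $v\in\{\pm1\}^K$ with $\log f(z+\eta v)>\log t+1$. Let $E_v$ be the set of $z\in\Delta$ that satisfy this inequality and $f(z)\le t$.

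For $z\in E_v$ and $x\in[\eta,1]$, convexity along the line gives

$$\log f(z+xv)>\log t+\frac x\eta-\frac{Kx^2}{2\kappa}\ge\log t .$$

Hence $z+xv\notin E_v$. Each line in direction $v$ therefore meets $E_v$ in a parameter set of diameter at most $\eta$.

The lines in direction $v$ that meet $\Delta$ cross $\{z_1=0\}$ in a set of $(K-1)$-dimensional volume at most $2^{K-1}$. So $E_v$ has volume at most $2^{K-1}\eta$. Summing over $v$ completes the proof. ∎

### B.5 Proof of Theorem 3

(a) Put $V(\psi)=\sup_{\lambda\in\mathcal M(F)}\lambda(\psi)$. Both $V$ and $F$ are 1-Lipschitz functionals on $L^1(F)$. A function with $F(\psi)>0$ and $V(\psi)\le q'F(\psi)$ can therefore be approximated by a continuous $\psi$ with $V(\psi)<qF(\psi)$. It suffices to show that, for such a continuous $\psi$, the vector $(\psi(Z_j))_j$ is feasible with probability tending to one.

By passing to subsequences, we may assume that the empirical laws converge almost surely, and fix a realization. Let $u$ be a plausible allocation that attains $\widehat V$ for this vector. The measures $p^{-1}\sum_{j,c}u_{jkc}\delta_{(Z_j,c)}$ are tight. Take any joint subsequential limit $(\Lambda_k)_{k\in[K]}$, and let $\lambda$ be the sum of the $z$-marginals. Then $\lambda\le F$, and $\widehat V/p\to\lambda(\psi)$ along the subsequence.

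Since $W_g\le p+1$, the right side of (3) is $o(p)$. By Appendix A.1, $\int\mathcal T_k\varphi\,d\Lambda_k=0$ for all $\varphi\in C_c^1(\mathbb R^{2K})$. Take $\varphi(z,c)=\varphi_1(z_k)\varphi_2(m,c)$, where $m=z-z_kc$ and $\varphi_1,\varphi_2\in C_c^1$. On the support of $\Lambda_k$ we have $c_k=1$, so $m_k=0$ and $m$ is unchanged when $z$ moves in direction $c$. Thus

$$\int\{z_k\varphi_1(z_k)-\varphi_1'(z_k)\}\,\varphi_2(m,c)\,d\Lambda_k=0 .$$

If $\Lambda_k\ne0$, Stein's characterization shows that under its normalization, $z_k$ is standard normal and independent of $(m,c)$. Since $z=m+cz_k$, we conclude that $\lambda\in\mathcal M(F)$.

Therefore $\limsup\widehat V/p\le V(\psi)<qF(\psi)$, while $q_*\sum_j\psi(Z_j)/p\to qF(\psi)$. This proves feasibility.

(b) Let the $Z_j$ be i.i.d. from $F$, and put $\psi_p(z)=p^{-1}\sum_j\mathbb P(j\in S\mid Z_j=z)$. Then $\mathbb E|S|=pF(\psi_p)$.

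Fix $\lambda\in\mathcal M(F)$ and generate a random needle model, independently across features. With probability $\lambda(\mathbb R^K)$, draw a needle from the normalized mixing measure of $\lambda$. Otherwise draw a constant from the normalization of $F-\lambda$.

Marginally the $Z_j$ are i.i.d. from $F$, and $\mathbb P(j\in\mathcal H\mid Z)=(d\lambda/dF)(Z_j)$. Hence $\mathbb E|S\cap\mathcal H|=p\lambda(\psi_p)$. Averaging the validity inequality over the random model gives

$$\lambda(\psi_p)\le qF(\psi_p)+o(1).$$

Let $\psi$ be a weak-* limit of $\psi_p$ in $L^\infty(F)$, along a subsequence that attains $\limsup F(\psi_p)$. Each $\lambda\in\mathcal M(F)$ has a bounded density with respect to $F$, so $\lambda(\psi)\le qF(\psi)$. Hence $F(\psi)\le r(F,q)$.

(c) Let $\lambda\in\mathcal M(F)$ have mixing measure $\pi$ on $(k,m,c)$. For $v\in\mathbb R^K$ and $t>0$, the inequality $\lambda\le F$ gives

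$$\int e^{t\,v\cdot m+t^2(v\cdot c)^2/2}\,d\pi\le\int e^{t\,v\cdot z}\,dF\le e^{C_vt+t^2v^\top\Omega v/2},$$

where $C_v<\infty$ because $G$ has compact support. Letting $t\to\infty$ shows that $(v\cdot c)^2\le v^\top\Omega v$ for $\pi$-almost every needle. Taking all rational $v$ shows that $\Omega-cc^\top$ is positive semidefinite almost everywhere.

The $k$-th diagonal entry of this matrix is zero, so its $k$-th column is zero. That is, $c=\Omega e_k$. The proof of (b) therefore uses only needle models with these directions. ∎

### B.6 Proof of Theorem 4

For the Stein filter, condition on $\mathcal S$, whose size is $s\{1+o_P(1)\}$. Appendix A.2, Theorem 2 and Corollary 1 give power tending to one, because $\sqrt K\mu-\sqrt{2\log(p/s)}\to\infty$.

Now let $S$ be fully robust, and put $w(z)=\mathbb P(j\in\mathcal S\mid Z_j^1=z)$. Given $Z$, draw independent labels $\ell_j\sim\mathrm{Bernoulli}(w(Z_j^1))$. Conditionally on $\ell$, the $Z_j^1$ are independent $\mathcal N(\ell_j\mu,1)$.

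The conditional law of $Z$ given $\ell$ is thus a model on which $S$ controls the FDR, with $\mathcal H^1=\{j:\ell_j=0\}$ and $\mathcal H^k=\emptyset$ for $k\ge2$. Averaging over $\ell$ gives

$$\mathbb E\,\frac{\sum_{j\in S}\{1-w(Z_j^1)\}}{|S|\vee1}\le q.\tag{9}$$

For $\zeta\sim\mathcal N(0,1)$, the log-odds of $w(\mu+\zeta)$ equal $(\gamma-1)\log(p/s)+\mu\zeta+o(1)$. This tends to $-\infty$ in probability. Fix $\delta\in(0,1)$ and let $U=\#\{j:w(Z_j^1)>\delta\}$. Then

$$\mathbb EU\le\frac1\delta\,\mathbb E\sum_jw(Z_j^1)\,\mathbb 1\{w(Z_j^1)>\delta\}=\frac s\delta\,\mathbb P\{w(\mu+\zeta)>\delta\}=o(s).$$

On the event $|S|\ge\delta s$, the ratio in (9) is at least $(1-\delta)\{1-U/(\delta s)\}$. Hence $\mathbb P(|S|\ge\delta s)\le q/(1-\delta)+o(1)$. Since $\mathbb E\big||\mathcal S|-s\big|\le\sqrt s$,

$$\mathbb E|S\cap\mathcal S|/s\le\delta+\frac q{1-\delta}+o(1).$$

Letting $\delta\to0$ completes the proof. ∎
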